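\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,latexsym,amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{rem}[tm]{Remark}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{nota}[tm]{Notation}

\newcommand{\la}{\lambda}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Schur--Szeg\H o composition and products of unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Schur--Szeg\H o composition of two polynomials with all roots
on the unit circle is the characteristic polynomial of a product of two unitary
matrices whose characteristic polynomials are the two factors. Its roots
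therefore obey all the quantum Horn inequalities of Agnihotri--Woodward and
Belkale. For real-rooted factors, a single pair of real symmetric matrices
produces both the composition and the additive (Walsh) convolution. These facts
follow from a determinantal theorem for arbitrary Lee--Yang polynomials. It
extends the Helton--Vinnikov representation to a class of plane curves which
need not be hyperbolic. We also determine exactly how Lee--Yang zeros can move
in an inhomogeneous imaginary field, and which values a Lee--Yang polynomial
with prescribed zeros can take at a given complex point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schur--Szeg\H o composition}

The {\em Schur--Szeg\H o composition} of the polynomials
$P=\sum_{j=0}^nP_jx^j$ and $Q=\sum_{j=0}^nQ_jx^j$ is
$$P*Q=\sum_{j=0}^n P_jQ_j\,x^j\Big/\binom nj .$$
We always write $P=\prod(x+a_j)$ and $Q=\prod(x+b_j)$. Then $P*Q$ and its
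additive companion, the {\em Walsh convolution} $P\boxplus Q$, are averages over
the symmetric group:
$$P*Q=\frac1{n!}\sum_{\pi\in S_n}\prod_{j=1}^n(x+a_jb_{\pi(j)}),\qquad
P\boxplus Q=\frac1{n!}\sum_{\pi\in S_n}\prod_{j=1}^n(x+a_j+b_{\pi(j)}).$$
Accordingly, the characteristic polynomial of a matrix $A$ will mean
$\det(x+A)$. Scalars are identified with scalar matrices, $\bD$ is the open unit
disc, and $\bT$ is the unit circle.

The basic problem about the composition is to locate its roots in terms of the
roots of the factors. For instance, Szeg\H o's theorem implies that $P*Q$ has
all roots on $\bT$ if $P$ and $Q$ do, see \cite{Sz,RS}. Kostov and Shapiro
studied the real case in \cite{KS1}. In \cite{KS2} they used compositions of the
factors $(x+1)^{n-1}(x+a)$ to prove that the Narayana polynomials are
real-rooted.

Marcus, Spielman and Srivastava \cite{MSS} explained the two operations by
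linear algebra. If $A=\diag(a_j)$ and $B=U\diag(b_j)U^*$, then $P*Q$ and
$P\boxplus Q$ are the means of $\det(x+AB)$ and $\det(x+A+B)$ over $U\in U(n)$.
Inequalities between roots do not in general survive the averaging of
polynomials. So one is led to the following question.

\smallskip
\centerline{\em Is the mean attained by some $U$?}
\smallskip

\noindent
If it is, then every theorem on the eigenvalues of a product or a sum of
matrices is also a theorem on the roots of $P*Q$ or $P\boxplus Q$. Pairs $(A,B)$
attaining the mean are said to be {\em in finite free position}; they are
studied in \cite{ALR,Ue}.

\subsection{Horn's problem and hyperbolic polynomials}

For real roots the answer is positive, thanks to the following theorem of Helton
and Vinnikov \cite{HV}, which had been conjectured by Lax.

\begin{tm}\label{HV}
Let $h(x,y,\tau)$ be a real form of degree $n$ with $h(1,0,0)=1$. Suppose that
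$h$ is {\em hyperbolic}, i.e. it has only real roots in $x$ for all real
$y,\tau$. Then $h=\det(x+yA+\tau B)$ for some real symmetric $n\times n$
matrices $A$, $B$.
\end{tm}

One applies it to the form
$\frac1{n!}\sum_\pi\prod_j(x+ya_j+\tau b_{\pi(j)})$ and gets $P\boxplus Q$.
Replacing $b_j$ by $1/b_j$ and setting $x=0$, one gets $P*Q$ from another pair
of matrices. Gurvits \cite{Gu} observed that Theorem~\ref{HV} transfers Horn's
inequalities for sums of Hermitian matrices to all hyperbolic polynomials, see
also \cite{Sp}. Leake and Ryder \cite{LR} deduced Horn's inequalities for the
roots of $P\boxplus Q$. For a recent use of the matrices themselves see
\cite{HH}.

The corresponding problem for products of unitary matrices was solved by
Agnihotri and Woodward \cite{AW} and by Belkale \cite{Be}. Its answer is a
larger system of inequalities, indexed by Gromov--Witten invariants; we recall
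it in the Appendix. The above argument does not apply on the unit circle,
because the curves which occur there need not be hyperbolic, see
Remark~\ref{nonhyp}. To our knowledge, neither the question above nor the
validity of these inequalities for $P*Q$ had been settled in this case.

\subsection{Lee--Yang polynomials}

For a {\em multiaffine} polynomial $L(z_1,\ldots,z_n)$, i.e. one of degree at
most $1$ in each variable, set
$$L^\dagger(z)=z_1\cdots z_n\,\overline{L(1/\bar z_1,\ldots,1/\bar z_n)}.$$
We call $L$ a {\em Lee--Yang polynomial} if $L(0)=1$, $L$ has no zeros in
$\bD^n$, and $L=cL^\dagger$ for some $c\in\bT$; compare \cite{Ru}. The roots of
$L(t,\ldots,t)$ then lie on $\bT$. They are called the {\em Lee--Yang zeros} of
$L$. There are three standard families of examples.

\begin{enumerate}
\item[(a)] The determinants $\det(1+W\diag(z_j))$ with $W$ unitary.
\item[(b)] The partition functions
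$\sum_S\prod_{j\in S}z_j\prod_{j\in S,\,k\notin S}c_{jk}$ of ferromagnetic Ising
models, where $S\subset\{1,\ldots,n\}$ and $0\le c_{jk}=c_{kj}\le1$, see
\cite{LY}.
\item[(c)] The symmetric polynomials
$\frac1{n!}\sum_\pi\prod_j(1+b_{\pi(j)}z_j)$ with $b_j\in\bT$. They have no
zeros in $\bD^n$ by the Grace--Walsh--Szeg\H o coincidence theorem \cite{RS}.
\end{enumerate}
Lee--Yang polynomials depend on $2^n-1$ real parameters, so for large $n$ very
few of them are of type (a).

\subsection{Main results}

Our principal theorem says that on each surface of a certain $2n$-parameter
family, every Lee--Yang polynomial coincides with one of type (a). It is proved
in Subsection~\ref{prmain}.

\begin{tm}\label{main}
Let $L$ be a Lee--Yang polynomial in $n$ variables and let $p_1,\ldots,p_n$ be
arbitrary complex numbers. Then there is a symmetric unitary $n\times n$ matrix
$W$ such that
\begin{equation}\label{eqmain}
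L(z)=\det\bigl(1+W\diag(z_j)\bigr)\quad\text{whenever}\quad
z_j=\frac{\zeta-p_j}{\eta-\bar p_j},\quad j=1,\ldots,n.
\end{equation}
Here $\zeta$ and $\eta$ are independent complex variables. Moreover,
$L(t,\ldots,t)=\det(1+tW)$.
\end{tm}

\begin{rem}\label{nonhyp}
After clearing denominators, the equation $L(z)=0$ defines a curve of degree $n$
in the real plane $\eta=\bar\zeta$. If the points $p_j$ are collinear, this
curve is hyperbolic and Theorem~\ref{main} reduces to Theorem~\ref{HV}. In
general it is not hyperbolic in any coordinates. For example, take
$L=1+z_1z_2z_3$ and let $p_j$ be the cube roots of unity. One gets the smooth
cubic $\operatorname{Re}\zeta^3=1$, whose real projective locus is connected.
\end{rem}

The next theorem answers the question above for every circle. It is proved,
together with the remaining statements of this subsection, in
Subsection~\ref{prrest}.

\begin{tm}\label{comp}
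Suppose that $a_1,\ldots,a_n,b_1,\ldots,b_n$ lie on one circle or on one
straight line in $\bC$. Then there is a real orthogonal matrix $O$ such that
$A=\diag(a_j)$ and $B=O\diag(b_j)O^T$ satisfy
\begin{equation}\label{eqcomp}
\det\bigl(x+y(A+B)+wAB\bigr)=\frac1{n!}\sum_{\pi\in S_n}\prod_{j=1}^n
\bigl(x+y(a_j+b_{\pi(j)})+wa_jb_{\pi(j)}\bigr)
\end{equation}
for all $x,y,w\in\bC$. In particular,
$$P*Q=\det(x+AB)\qquad\text{and}\qquad P\boxplus Q=\det(x+A+B).$$
The matrices $A$, $B$ are unitary if the roots lie on $\bT$, and real symmetric
if the roots are real.
\end{tm}

Denote by $\mathfrak A$ the set of $\la\in\mathbf R^n$ with
$\la_1\ge\cdots\ge\la_n\ge\la_1-1$ and $\sum\la_j=0$. Every unordered $n$-tuple
of points of $\bT$ with product $1$ equals $\{e^{2\pi i\la_j}\}$ for a unique
$\la\in\mathfrak A$. The product can always be made equal to $1$ by a rotation.

\begin{cor}\label{horn}
Let $P=\prod(x+e^{2\pi i\la_j})$, $Q=\prod(x+e^{2\pi i\mu_j})$ and
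$P*Q=\prod(x+e^{2\pi i\nu_j})$, where $\la,\mu,\nu\in\mathfrak A$. Then
\begin{equation}\label{eqhorn}
\sum_{i\in I}\la_i+\sum_{j\in J}\mu_j\le d+\sum_{k\in K}\nu_{n+1-k}
\qquad\text{whenever}\quad\langle\sigma_I,\sigma_J,\sigma_K\rangle_d\ne0.
\end{equation}
Here $\langle\sigma_I,\sigma_J,\sigma_K\rangle_d$ are the Gromov--Witten
invariants of the Grassmannians of $\bC^n$.
\end{cor}

For example, for $n=4$ two of these inequalities give
$|\nu_1+\nu_4|\le\la_1+\la_3+\mu_1+\mu_3$.

For general Lee--Yang polynomials the inequalities are both necessary and
sufficient. In the Ising model, the substitution $z_j=\alpha_jt$ with
$\alpha_j\in\bT$ adds an imaginary magnetic field which depends on the site $j$.
So the next theorem lists all possible effects of such a field on the Lee--Yang
zeros.

\begin{tm}\label{field}
Let $\la,\mu,\nu\in\mathfrak A$ and $\alpha_j=e^{2\pi i\mu_j}$. A Lee--Yang
polynomial $L$ with
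$$L(t,\ldots,t)=\prod_{j=1}^n(1+e^{2\pi i\la_j}t),\qquad
L(\alpha_1t,\ldots,\alpha_nt)=\prod_{j=1}^n(1+e^{2\pi i\nu_j}t)$$
exists if and only if all the inequalities (\ref{eqhorn}) hold.
\end{tm}

Theorems~\ref{comp} and \ref{field} use only points $p_j$ lying on a circle.
General points give our last theorem, which concerns arbitrary complex fields.

\begin{tm}\label{values}
Fix $\beta\in\bT^n$ and $z\in\bC^n$. Let $L$ run over all Lee--Yang polynomials
with $L(t,\ldots,t)=\prod(1+\beta_jt)$. Then the set of values $L(z)$ equals
$$\bigl\{\det\bigl(1+O\diag(\beta_j)O^T\diag(z_j)\bigr)\;:\;O\in O(n)\bigr\}.$$
\end{tm}

The Marcus--de Oliveira conjecture asserts that for normal matrices $A$, $B$
with eigenvalues $a_j$, $b_j$, the number $\det(A+B)$ lies in the convex hull of
the products $\prod_j(a_j+b_{\pi(j)})$. The recent preprint \cite{MdO} proves it
when one of the two spectra lies on a circle or a line. The following corollary
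is the only statement of this paper which depends on \cite{MdO}.

\begin{cor}\label{hull}
If $L$ is a Lee--Yang polynomial with $L(t,\ldots,t)=\prod(1+\beta_jt)$, then
for every $z\in\bC^n$ the value $L(z)$ lies in the convex hull of the numbers
$\prod_j(1+\beta_{\pi(j)}z_j)$, $\pi\in S_n$.
\end{cor}

\begin{rem}
The surfaces in Theorem~\ref{main} cannot be replaced by three-dimensional
subtori, see Subsection~\ref{three}. We do not know whether $P*Q$ is the
characteristic polynomial of a product of normal matrices with spectra $\{a_j\}$
and $\{b_j\}$ when the roots are arbitrary complex numbers.
\end{rem}

\section{Proofs}

\subsection{Preliminaries}

We build $W$ from a half-canonical divisor on a plane curve. This way of
producing determinantal representations goes back to Dixon \cite{Di} and, for
real curves, to Vinnikov \cite{Vi}; see also \cite{HV,PV}. The use of
divisibility of a class group to get real matrices is borrowed from Hanselka's
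proof \cite{Ha} of Theorem~\ref{HV}. The new points are a twist of the
half-canonical divisor by $n$ marked real points, and a differential, supplied
by the Lee--Yang property, which takes the place of hyperbolicity.

\begin{nota}\label{real}
Use homogeneous coordinates $(\zeta:\eta:\tau)$ on $\mathbf P^2$, with $\tau=1$
in the affine part, and the antiholomorphic involution
$$\iota(\zeta:\eta:\tau)=(\bar\eta:\bar\zeta:\bar\tau).$$
Its fixed points are called {\em real}. They are the finite points with
$\eta=\bar\zeta$ and the points at infinity with $|\zeta|=|\eta|$. For a
function $\varphi$ or a differential $\omega$ set
$\varphi^\iota=\overline{\varphi\circ\iota}$ and
$\omega^\iota=\overline{\iota^*\omega}$. Curves, divisors, functions and
differentials are called {\em real} if they are $\iota$-invariant. Set
$$\bp_j=(p_j,\bar p_j),\qquad u_j=\zeta-p_j,\qquad v_j=\eta-\bar p_j=u_j^\iota,
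\qquad z_j=u_j/v_j.$$
For a divisor $\Delta$ on a smooth curve, $\cL(\Delta)$ is the space of
meromorphic functions $\varphi$ with $\dv\varphi\ge-\Delta$.
\end{nota}

With a multiaffine polynomial $M=\sum_SM_S\prod_{j\in S}z_j$ we associate
$$H_M(\zeta,\eta)=v_1\cdots v_n\,M(z)=
\sum_SM_S\prod_{j\in S}u_j\prod_{j\notin S}v_j.$$
Let $X_M\subset\mathbf P^2$ be the curve defined by the homogenization of $H_M$
in degree $n$. Equation (\ref{eqmain}) is the polynomial identity
\begin{equation}\label{poly}
H_L=\det\bigl(\diag(v_j)+W\diag(u_j)\bigr).
\end{equation}
It is trivial for $n=1$, so we assume $n\ge2$.

The multiaffine polynomials with $M=M^\dagger$ form a real vector space
$\mathcal S$. As in \cite{Ru}, we write them as
$$M=f+z_nf^\dagger,$$
where $f$ is multiaffine in $z_1,\ldots,z_{n-1}$ and $f^\dagger$ is taken with
respect to these $n-1$ variables. Let $\mathcal U\subset\mathcal S$ be the open
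set of those $M$ for which $f$ has no zeros in the closed polydisc
$\overline\bD{}^{n-1}$. For such $M$ one has
\begin{equation}\label{inner}
M=f\cdot(1+z_ns),\qquad s=f^\dagger/f.
\end{equation}
The function $s$ is holomorphic near $\overline\bD{}^{n-1}$ and $|s|=1$ on
$\bT^{n-1}$. Hence $|s|\le1$ on $\overline\bD{}^{n-1}$, and $M/M(0)$ is a
Lee--Yang polynomial.

\begin{lm}\label{generic}
Let $p_1,\ldots,p_n$ be distinct. Then every Lee--Yang polynomial is a limit of
polynomials $M/M(0)$ such that $M\in\mathcal U$ and $X_M$ is a smooth real curve
meeting the line at infinity in $n$ distinct real points.
\end{lm}

\noindent
{\em Proof:} If $L=cL^\dagger$ and $\gamma^2=c$, then $\bar\gamma L$ belongs to
$\mathcal S$. Write $\bar\gamma L=f+z_nf^\dagger$. The polynomial $f$ has no
zeros in $\bD^{n-1}$. Replacing $f(z)$ by $f(rz)$ with $r\uparrow1$, we see that
$\bar\gamma L$ lies in the closure of $\mathcal U$.

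Consider the linear system of all curves $X_M$, where $M$ is an arbitrary
complex multiaffine polynomial. It is spanned by the products
$\prod_{j\in S}u_j\prod_{j\notin S}v_j$. The lines $u_j=0$ and $v_j=0$ meet only
at $\bp_j$, so the base points of the system are $\bp_1,\ldots,\bp_n$. By
Bertini's theorem a general member is smooth elsewhere. For each $j$ one of the
products is smooth at $\bp_j$: for every $k\ne j$ choose a factor which does not
vanish there. So a general member is smooth everywhere. It also meets the line
at infinity in $n$ distinct points, since its leading form
$\eta^nM(\zeta/\eta,\ldots,\zeta/\eta)$ is a general binary form.

The space of all multiaffine polynomials is $\mathcal S\oplus i\mathcal S$.
Hence a nonempty Zariski open subset of it meets $\mathcal S$ in a dense set,
and the two properties above hold on a dense subset of $\mathcal U$. Finally,
$M=M^\dagger$ gives $H_M^\iota=H_M$. For $M\in\mathcal U$ the $n$ roots of
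$M(t,\ldots,t)$ lie on $\bT$, so the points at infinity are real.~~~~~$\Box$

\begin{lm}\label{sign}
Let $M\in\mathcal U$ and set $m_j=M|_{z_j=0}$. If $z\in\bT^n$ and $M(z)=0$, then
$m_n(z)\ne0$ and $m_j(z)/m_n(z)\ge0$ for all $j$.
\end{lm}

\noindent
{\em Proof:} One has $m_n=f\ne0$. Since $M=m_j+z_j\partial_jM$, at any zero of
$M$ we have
\begin{equation}\label{mj}
m_j=-z_j\partial_jM.
\end{equation}
At our point $z_n=-1/s$, so (\ref{inner}) gives $m_j/m_n=z_j\partial_js/s$ for
$j<n$. Fix the other variables on $\bT$. Then $s$ is a finite Blaschke product
in $z_j$, possibly constant. Its argument does not decrease along $\bT$, which
means that $z_j\partial_js/s\ge0$.~~~~~$\Box$

\medskip
The heart of the paper is the following criterion. It does not mention Lee--Yang
polynomials.

\begin{prop}\label{curve}
Let $X=\{H=0\}$ be a smooth real plane curve of degree $n\ge2$ which meets the
line at infinity in $n$ distinct real points $\bq_1,\ldots,\bq_n$. Let
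$\bp_1,\ldots,\bp_n$ be distinct finite real points of $X$. Suppose that there
is a real meromorphic differential $\omega$ on $X$ such that
\begin{enumerate}
\item $\omega$ has a simple pole with negative residue at each $\bq_k$;
\item $\omega$ has odd order at each $\bp_j$;
\item $\omega$ has no other real zeros or poles.
\end{enumerate}
Then $H$ is a constant multiple of $\det\bigl(\diag(v_j)+W\diag(u_j)\bigr)$ for
some symmetric unitary matrix $W$.
\end{prop}

\subsection{Proof of Proposition~\protect\ref{curve}}\label{prcurve}

$1^0$. Let $g$ be the genus of $X$. Set $D=\sum\bp_j$ and $D_\infty=\sum\bq_k$.
The functions $\zeta$ and $\eta$ have simple poles at the points $\bq_k$ and no
other poles. We need two lemmas, which are proved after step $3^0$.

\begin{lm}\label{half}
There are a real divisor $\Theta$ of degree $g-1$, whose support contains none
of the points $\bp_j$, $\bq_k$, and a meromorphic differential $\Omega$ such
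that
$$\dv\Omega=2\Theta+D-D_\infty,\qquad
\rho_k:=-\operatorname{Res}_{\bq_k}\Omega>0,\quad k=1,\ldots,n.$$
\end{lm}

\begin{lm}\label{nonspecial}
For such a divisor $\Theta$ one has $\cL(\Theta)=0$.
\end{lm}

$2^0$. The divisor $\Theta+\bp_j$ has degree $g$, so $\cL(\Theta+\bp_j)\ne0$ by
the Riemann--Roch theorem. This space is invariant under
$\varphi\mapsto\varphi^\iota$. Hence it contains a nonzero real function
$\varphi_j$. The values $\varphi_j(\bq_k)$ are finite and real. Since $u_j$ and
$v_j$ vanish at $\bp_j$,
\begin{equation}\label{uv}
u_j\varphi_j,\ v_j\varphi_j\in\cL(\Theta+D_\infty).
\end{equation}
The function $\varphi_j$ does not vanish at all of the points $\bq_k$. Otherwise
$u_j\varphi_j$ would be a nonzero element of $\cL(\Theta)$. After multiplying
$\varphi_j$ by a real constant we may thus assume that
$\sum_k\rho_k\varphi_j(\bq_k)^2=1$.

For $i\ne j$ one has
$$\dv(\varphi_i\varphi_j\Omega)\ge D-\bp_i-\bp_j-D_\infty\ge-D_\infty.$$
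The residue theorem gives $\sum_k\rho_k\varphi_i(\bq_k)\varphi_j(\bq_k)=0$.
Therefore the real matrix
$$O=\bigl(\sqrt{\rho_k}\,\varphi_j(\bq_k)\bigr)_{j,k=1}^n$$
is orthogonal.

$3^0$. Let $\beta_k$ be the value of $-\eta/\zeta$ at $\bq_k$. As $\bq_k$ is
real, $\beta_k\in\bT$. So the matrix
$$W=O\diag(\beta_k)O^T$$
is symmetric and unitary. Set $\varphi=(\varphi_1,\ldots,\varphi_n)^T$. The
vector $\varphi(\bq_k)$ is proportional to the $k$-th column of $O$, whence
$W\varphi(\bq_k)=\beta_k\varphi(\bq_k)$.

Consider the vector of functions
$$\psi=\bigl(\diag(v_j)+W\diag(u_j)\bigr)\varphi.$$
By (\ref{uv}) its entries lie in $\cL(\Theta+D_\infty)$. The value of
$\psi/\zeta$ at $\bq_k$ is $(W-\beta_k)\varphi(\bq_k)=0$, so $\psi$ has no pole
at $\bq_k$. Thus the entries of $\psi$ lie in $\cL(\Theta)$, and $\psi=0$ by
Lemma~\ref{nonspecial}.

Since $\varphi\ne0$, the polynomial $\det(\diag(v_j)+W\diag(u_j))$ vanishes on
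$X$. It has degree $n$, because its coefficient of $\eta^n$ is $1$. A smooth
plane curve is irreducible, so this polynomial is proportional to $H$. The
proposition is proved, up to the two lemmas.~~~~~$\Box$

\medskip
\noindent
{\em Proof of Lemma~\ref{half}:} The divisor of $\omega$ is real. By conditions
(1)--(3),
$$\dv\omega=D-D_\infty+2D'+E+\iota E,$$
where $D'$ is supported on the points $\bp_j$ and $E$ is supported on non-real
points. Comparing degrees gives $\deg(D'+E)=g-1$.

The real locus of $X$ is a nonempty one-dimensional manifold. Choose on it a
point $\mathbf r$ different from all $\bp_j$ and $\bq_k$. The Jacobian of $X$ is
a divisible group. So there are a divisor $G$ of degree $0$ and a meromorphic
function $h$ with
$$\dv h=2G+(g-1)\mathbf r-D'-E.$$
Replacing $G$ by a linearly equivalent divisor, we may assume that its support
contains none of the points $\bp_j$, $\bq_k$. Then $h$ is finite and nonzero at
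each $\bq_k$. Set
$$\Omega=hh^\iota\omega,\qquad\Theta=G+\iota G+(g-1)\mathbf r.$$
Then $\dv\Omega=2\Theta+D-D_\infty$, and
$\operatorname{Res}_{\bq_k}\Omega=
|h(\bq_k)|^2\operatorname{Res}_{\bq_k}\omega<0$.~~~~~$\Box$

\medskip
\noindent
{\em Proof of Lemma~\ref{nonspecial}:} Let $\varphi\in\cL(\Theta)$. Then
$\varphi^\iota\in\cL(\Theta)$ as well. So the differential
$\varphi\varphi^\iota\Omega$ has at most simple poles at the points $\bq_k$ and
no other poles. By the residue theorem $\sum_k\rho_k|\varphi(\bq_k)|^2=0$. Hence
$\varphi$ vanishes at every $\bq_k$, and therefore $\zeta\varphi\in\cL(\Theta)$.

Thus multiplication by $\zeta$ preserves the finite-dimensional space
$\cL(\Theta)$. If this space were nonzero, there would be an eigenvector, and
$\zeta$ would be constant on $X$. This is impossible, since $\zeta$ has
poles.~~~~~$\Box$

\begin{rem}
Proposition~\ref{curve} contains Theorem~\ref{HV} for smooth curves. Set
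$\zeta=x+iy$ and $\eta=x-iy$. On a smooth hyperbolic curve the function $y$ has
no real ramification points. So one can take $\omega=dy/y$, with the zeros of
$y$ as the points $\bp_j$. The determinant is then proportional to
$\det(x-\diag(p_j)+yA)$, where $A=i(1+W)^{-1}(W-1)$ is real symmetric.
\end{rem}

\subsection{Proof of Theorem~\protect\ref{main}}\label{prmain}

$1^0$. The symmetric unitary matrices form a compact set. Hence the set of pairs
$(L,p)$ for which (\ref{poly}) has a solution $W$ is closed. So we may assume
that the $p_j$ are distinct and that $L=M/M(0)$, with $M=f+z_nf^\dagger$ as in
Lemma~\ref{generic}. Write $H=H_M$ and $X=X_M$. The points $\bp_j$ lie on $X$,
and
$$H=v_nF+u_nF^\iota,\qquad\text{where}\quad
F=v_1\cdots v_{n-1}\,f(z_1,\ldots,z_{n-1}).$$
We shall check the hypotheses of Proposition~\ref{curve} for the differential
$$\omega=\frac F{u_n}\,\omega_0,\qquad
\omega_0=\frac{d\zeta}{H_\eta}=-\frac{d\eta}{H_\zeta}.$$
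Since $H^\iota=H$, one has $(H_\eta)^\iota=H_\zeta$ and
$\omega_0^\iota=-\omega_0$. On $X$ one also has
$(F/u_n)^\iota=F^\iota/v_n=-F/u_n$. Therefore $\omega$ is real.

$2^0$. Consider the finite real points. As $X$ is smooth, $\omega_0$ has neither
zeros nor poles in the affine part of $X$. At a finite real point other than
$\bp_1,\ldots,\bp_n$, all $u_j$, $v_j$ are nonzero and all $z_j$ lie on $\bT$.
Since $f$ has no zeros on $\bT^{n-1}$, the differential $\omega$ is regular and
nonzero there. This is condition (3).

At $\bp_j$ the derivatives $H_\zeta$ and $H_\eta$ are complex conjugate and not
both zero, so both are nonzero. Hence each of $u_j$, $v_j$ is a local parameter
on $X$. Their ratio $z_j$ is holomorphic at $\bp_j$, with the value
$-H_\eta/H_\zeta\in\bT$. The functions $z_k$ with $k\ne j$ also take values on
$\bT$ at $\bp_j$. So $f(z_1,\ldots,z_{n-1})$ is finite and nonzero at $\bp_j$.
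It follows that $\omega$ has simple zeros at $\bp_1,\ldots,\bp_{n-1}$ and a
simple pole at $\bp_n$. This is condition (2).

$3^0$. Consider the points at infinity. Differentiate $H=v_1\cdots v_nM(z)$ with
respect to $\eta$. Use the equality $\partial z_j/\partial\eta=-z_j/v_j$, the
equation $M(z)=0$ on $X$, and (\ref{mj}). This gives on $X$
$$H_\eta=v_1\cdots v_n\sum_{j=1}^n\frac{m_j(z)}{v_j}.$$
As $F=v_1\cdots v_{n-1}m_n(z)$, we get
$$\omega=\Bigl(\sum_{j=1}^n\frac{m_j(z)}{m_n(z)}\cdot\frac{v_n}{v_j}\Bigr)^{-1}
\frac{d\zeta}{\zeta-p_n}.$$
At $\bq_k$ all ratios $v_n/v_j$ equal $1$, and $z$ is a zero of $M$ in $\bT^n$.
By Lemma~\ref{sign} the sum in parentheses is at least $1$ there. The form
$d\zeta/(\zeta-p_n)$ has a simple pole with residue $-1$ at $\bq_k$. This gives
condition (1).

$4^0$. By Proposition~\ref{curve} the two sides of (\ref{poly}) are proportional
for some symmetric unitary $W$. Both have coefficient $1$ at $\eta^n$, so they
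are equal. Comparing their terms of degree $n$ gives
$L(t,\ldots,t)=\det(1+tW)$.~~~~~$\Box$

\subsection{Proofs of Theorems~\protect\ref{comp}, \protect\ref{field},
\protect\ref{values} and of the corollaries}\label{prrest}

{\em Proof of Theorem~\ref{comp}:} $1^0$. Suppose first that all $a_j$, $b_j$
lie on $\bT$. The polynomial
$$L(z)=\frac1{n!}\sum_\pi\prod_j(1+a_jb_{\pi(j)}z_j)$$
is obtained from example (c) by rotating the variables, so it is a Lee--Yang
polynomial. Apply Theorem~\ref{main} with $p_j=\bar a_j$. Identity (\ref{poly})
reads
$$\frac1{n!}\sum_\pi\prod_j\bigl(\eta-a_j-b_{\pi(j)}+\zeta a_jb_{\pi(j)}\bigr)
=\det\bigl(\eta-A+W(\zeta-A^{-1})\bigr).$$
Let $S$ be a diagonal matrix with $S^2=A$ and set $B=S^{-1}WS^{-1}$. This matrix
is symmetric and unitary, and
$$S^{-1}\bigl(\eta-A+W(\zeta-A^{-1})\bigr)S=\eta-A-B+\zeta BA.$$
Transposition replaces $BA$ by $AB$. This proves (\ref{eqcomp}) for $y=-1$, and
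by homogeneity for all $y$.

For $(x,y,w)=(t^2,t,1)$ identity (\ref{eqcomp}) becomes
$\det(t+A)\det(t+B)=P(t)Q(t)$. Hence the eigenvalues of $B$ are the numbers
$b_j$. Since $B\bar B=\bar BB=1$, the real and imaginary parts of $B$ are
commuting real symmetric matrices. Therefore $B=O\diag(b_j)O^T$ with $O$ real
orthogonal.

$2^0$. In the general case choose a M\"obius transformation $m$ which maps $\bT$
onto the given circle or line. Let $\ell$ be its denominator. Write
$a_j=m(a_j')$ and $b_j=m(b_j')$, where $a_j',b_j'\in\bT$. Let $O$, $A'$, $B'$ be
the matrices which $1^0$ gives for these points. Set $A=m(A')=\diag(a_j)$ and
$B=m(B')=O\diag(b_j)O^T$.

Put $\Phi(a,b)=x+y(a+b)+wab$. The polynomial
$\Phi'(a',b')=\ell(a')\,\Phi(m(a'),m(b'))\,\ell(b')$ is symmetric and of degree
at most $1$ in each variable, so it has the same form as $\Phi$. Writing the
first matrix argument on the left in all products, we have
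$$\Phi'(A',B')=\ell(A')\,\Phi(A,B)\,\ell(B').$$
Divide identity (\ref{eqcomp}) for $A'$, $B'$ and $\Phi'$ by the nonzero number
$\prod_j\ell(a_j')\ell(b_j')$. The result is (\ref{eqcomp}) for $A$, $B$ and
$\Phi$.~~~~~$\Box$

\medskip
\noindent
{\em Proof of Corollary~\ref{horn}:} The matrices $A$ and $B$ of
Theorem~\ref{comp} lie in $SU(n)$, and $\det(x+AB)=P*Q$. Apply
Theorem~\ref{AWB}.~~~~~$\Box$

\medskip
\noindent
{\em Proof of Theorem~\ref{field}:} Suppose that $L$ exists. Apply
Theorem~\ref{main} with $p_j=\alpha_j$. For $\zeta=-t$ and $\eta=-1/t$ one has
$z_j=(t+\alpha_j)/(t^{-1}+\alpha_j^{-1})=\alpha_jt$. Hence
$$L(t,\ldots,t)=\det(1+tW),\qquad
L(\alpha_1t,\ldots,\alpha_nt)=\det\bigl(1+tW\diag(\alpha_j)\bigr).$$
The inequalities (\ref{eqhorn}) now follow from Theorem~\ref{AWB}, applied to
the matrices $W$ and $\diag(\alpha_j)$.

Conversely, suppose that (\ref{eqhorn}) holds. Theorem~\ref{AWB} gives two
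unitary matrices with the required spectra. After a simultaneous conjugation
they are $W$ and $\diag(\alpha_j)$, for some unitary $W$. Take
$L=\det(1+W\diag(z_j))$.~~~~~$\Box$

\medskip
Applied to polynomials of type (a), the first part of this proof shows that the
two matrices in Theorem~\ref{AWB} can be chosen symmetric. That fact is due to
Falbel and Wentworth \cite{FW}.

\medskip
\noindent
{\em Proof of Theorem~\ref{values}:} Each of the listed determinants is a value
$L(z)$, by example (a). Conversely, let $L$ be given. Suppose first that
$|z_j|\ne1$ for all $j$, and set
$$p_j=\frac{1+z_j}{1-|z_j|^2}.$$
Then $p_j\ne0$ and $p_j-z_j\bar p_j=1$. So $z$ is the point of the surface in
(\ref{eqmain}) with $(\zeta,\eta)=(1,0)$. The matrix $W$ of Theorem~\ref{main}
is symmetric and unitary with eigenvalues $\beta_j$. Hence it equals
$O\diag(\beta_j)O^T$ for some $O\in O(n)$. The case of an arbitrary $z$ follows
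from the compactness of $O(n)$.~~~~~$\Box$

\medskip
\noindent
{\em Proof of Corollary~\ref{hull}:} By Theorem~\ref{values},
$L(z)=\det W\cdot\det(W^{-1}+\diag(z_j))$ for a unitary $W$ with eigenvalues
$\beta_j$. By the result of \cite{MdO} quoted above, the last determinant lies
in the convex hull of the numbers $\prod_j(\beta_{\pi(j)}^{-1}+z_j)$. Multiply
by $\det W=\beta_1\cdots\beta_n$.~~~~~$\Box$

\subsection{On three-dimensional subtori}\label{three}

Let $n=18$. Split the variables into three groups of six, and consider the
subtorus on which the variables within each group are equal. We claim that some
Lee--Yang polynomial does not coincide there with any polynomial of type (a).

Consider the polynomials $R(x,y,w)$ of degree at most $6$ in each variable with
$$R(0)=1,\qquad R=(xyw)^6\,\overline{R(1/\bar x,1/\bar y,1/\bar w)}.$$
They form a real affine space of dimension $7^3-2=341$. Each $R$ is the
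restriction of a unique multiaffine polynomial $M\in\mathcal S$ which is
symmetric within each group. If $R$ is close to $1+(xyw)^6$, then $M$ is close
to $1+z_1\cdots z_{18}\in\mathcal U$, so $M$ is a Lee--Yang polynomial. Thus
restrictions of Lee--Yang polynomials fill an open set of dimension $341$. The
restrictions of polynomials of type (a) depend on at most $\dim U(18)=324$
parameters, and the claim follows.

\section{Appendix. The theorem of Agnihotri--Woodward and Belkale}

{\bf 1. Notation.} Fix a complete flag $F_1\subset\cdots\subset F_n=\bC^n$ and
an integer $r$ with $1\le r\le n-1$. A subset $I=\{i_1<\cdots<i_r\}$ of
$\{1,\ldots,n\}$ defines the Schubert variety
$$\sigma_I=\{V\in Gr(r,n)\;:\;\dim(V\cap F_{i_k})\ge k,\ k=1,\ldots,r\}.$$
Let $I,J,K$ be three such subsets and let $d\ge0$. Consider the holomorphic maps
$\mathbf P^1\to Gr(r,n)$ of degree $d$ which send $0$, $1$, $\infty$ to general
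translates of $\sigma_I$, $\sigma_J$, $\sigma_K$. The Gromov--Witten invariant
$\langle\sigma_I,\sigma_J,\sigma_K\rangle_d$ is the number of these maps if it
is finite, and $0$ otherwise.

\medskip
{\bf 2. The theorem.} The following is the case of three matrices $A$, $B$,
$(AB)^{-1}$ of \cite[Theorem 3.1]{AW}; see also \cite{Be}.

\begin{tm}\label{AWB}
Let $\la,\mu,\nu\in\mathfrak A$. There exist $A,B\in SU(n)$ such that $A$, $B$
and $AB$ have the eigenvalues $e^{2\pi i\la_j}$, $e^{2\pi i\mu_j}$ and
$e^{2\pi i\nu_j}$ respectively if and only if the inequalities (\ref{eqhorn})
hold for all $r$, $I$, $J$, $K$ and $d$.
\end{tm}

The inequalities with $d=0$ are Horn's inequalities for sums of Hermitian
matrices.

\end{document}
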